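\documentclass[onecolumn,prl,amsmath,amssymb]{revtex4}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Sav}{S_{\mathrm{av}}}
\begin{document}

\title{Exact family of persistence exponents for marginally and weakly rough interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the infinite family of exponents for persistent large deviations of an equilibrium Gaussian interface, at and near the dimension where its roughness becomes logarithmic. For a two-dimensional surface, the probability that the time-averaged sign of the height increment stays above $s$ is asymptotic to $C(s)(\ln t)^{-\nu(s)/2}$, where $\nu(s)$ is a zero of a parabolic cylinder function. For a small growth exponent $\beta$, the power-law exponents are $\theta_l(s)=\beta\nu(s)+O(\beta^{6/5})$. They rise to the ordinary persistence exponent inside an exponentially thin layer near $s=1$, whose profile we obtain in closed form. The profile has a third-order freezing transition. All three results are proved.
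\end{abstract}

\maketitle

The persistence probability of a fluctuating variable is the probability that it keeps its sign up to time $t$. It depends on the whole history of the process, and for non-Markovian dynamics its decay exponent can rarely be calculated \cite{BMS}. Equilibrium interfaces are an exception. In $d$ dimensions their long-wavelength fluctuations obey
\begin{equation}\label{lang}
\frac{\partial h({\bf x},t)}{\partial t}=-(-\nabla^2)^{z/2}h({\bf x},t)+\xi({\bf x},t),
\end{equation}
where the Gaussian noise $\xi$ gives the mode ${\bf q}$ an equilibrium variance proportional to $q^{-2}$. Attachment and detachment (AD) kinetics has $z=2$ and white noise. Diffusion along the interface, or edge diffusion (ED), has $z=4$ and conserved noise. For $d<2$ the increment $X(t)=h({\bf x},t)-h({\bf x},0)$ grows as $t^\beta$ with $\beta=(2-d)/2z$, and its persistence exponent is $\theta=1-\beta$ \cite{Krug,Molchan}.

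Constantin {\it et al.} \cite{source} found that $\theta$ is one end of a continuous family. Following Dornic and Godr\`eche \cite{DG}, they studied the average sign and the probability of its persistent large deviations. With the sampling interval as the unit of time, these are
\begin{equation}\label{def}
\Sav(t)=\frac1{\lfloor t\rfloor}\sum_{k=1}^{\lfloor t\rfloor}{\rm sign}\,X(k),\qquad
P(t,s)=\Prob\{\Sav(t')\ge s\ \hbox{for}\ 1\le t'\le t\}.
\end{equation}
Their experiments and simulations on surface steps ($d=1$) gave $P(t,s)\sim t^{-\theta_l(s)}$, with $\theta_l$ rising from $0$ at $s=-1$ to $\theta$ at $s=1$. Such a family is known in closed form when the intervals between sign changes are independent \cite{BBDG}, and approximately for smooth processes \cite{DLBC}. Interfaces belong to neither class \cite{review}, and we know of no calculation of $\theta_l(s)$ for them at any $-1<s<1$. This leaves two questions. What function is $\theta_l(s)$? And what replaces it in $d=2$, where $\beta=0$?

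In this Letter we answer the second question exactly, and the first to leading order in $\beta$. We consider an infinite interface and group its modes by their relaxation rate $\omega$:
\begin{equation}\label{modes}
X(t)=\int[\phi_t(d\omega)-\phi_0(d\omega)],\qquad
\langle\phi_t(I)\phi_{t'}(I')\rangle=\int_{I\cap I'}e^{-\omega|t-t'|}\mu(d\omega).
\end{equation}
Here $\phi$ is centered and Gaussian. We assume only that the measure $\mu$ is finite away from $\omega=0$, and that near zero it has a density asymptotic to $\omega^{-1-2\beta}$, with $0\le\beta\le1/4$. After a rescaling of $h$, this covers Eq.~(\ref{lang}) with any lattice or momentum cutoff. The pure power law gives fractional Brownian motion of Hurst index $\beta$. We write $\theta_l(s)$ for either the upper or the lower limit of $-\ln P(t,s)/\ln t$. Every statement holds for both.

Let $\Phi$ be the standard normal distribution function and $D_\nu$ the parabolic cylinder function. For $-1<s<1$, define $a$, and define $\nu=\nu(s)$ as the smallest positive root, in
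\begin{equation}\label{nu}
s=2\Phi(a)-1,\qquad D_\nu(a)=0 .
\end{equation}
Our results are the following.

(I) {\it If $\beta=0$, then for every $-1<s<1$ there is a constant $0<C(s)<\infty$ such that}
\begin{equation}\label{I}
\lim_{t\to\infty}(\ln t)^{\nu(s)/2}P(t,s)=C(s).
\end{equation}

(II) {\it For every $-1<s<1$, as $\beta\to0$,}
\begin{equation}\label{II}
\theta_l(s)=\beta\,\nu(s)+O(\beta^{6/5}).
\end{equation}

(III) {\it For every $y>0$,}
\begin{equation}\label{III}
\lim_{\beta\to0}\theta_l\big(1-2e^{-y/\beta}\big)=b(y)^2,\qquad
b(y)=\begin{cases}\sqrt{y/2},&y\le1/2,\\[2pt] 1-\frac12e^{1/2-y},&y\ge1/2.\end{cases}
\end{equation}

The amplitude $C(s)$ may depend on the cutoff, but the exponents do not. When $a$ is the largest zero of the Hermite polynomial $He_n$ we have $\nu=n$. Thus $\nu=1,2,3$ at $s=0$, $s={\rm erf}(1/\sqrt2)\approx0.683$ and $s={\rm erf}\sqrt{3/2}\approx0.917$. In particular, $P(t,0)$ decays as $(\ln t)^{-1/2}$ on a two-dimensional surface, under both AD and ED kinetics. Since $\nu\simeq a^2/4$ for large $a$, Eq.~(\ref{II}) joins the branch $y/2$ of Eq.~(\ref{III}). The other branch tends to $1$, the limit of $\theta=1-\beta$. The function $b^2$ has two continuous derivatives, and its third derivative jumps at $y=1/2$.

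The mechanism is simple. Modes faster than $1/t$ have forgotten their initial values by time $t$. Those values therefore enter $X$ as an offset, which performs a Brownian motion as more modes relax. The fluctuations about the offset are self-averaging when $\beta$ is small. The constraint on $\Sav$ then confines a Brownian motion above a square-root boundary, a problem whose exponent is classical \cite{Breiman}. Related small-$\beta$ limits are known. At finitely many times, fractional Brownian motion tends to white noise plus a common Gaussian variable \cite{BZ}. Closest to (II), Aurzada and Kilian \cite{AK} used an Ornstein--Uhlenbeck (OU) limit to find the persistence exponent of integrated fractional Brownian motion at small Hurst index. Their observable is Gaussian, whereas $\Sav$ is a discontinuous nonlinear functional, which must be controlled on rare histories. The optimization behind $b(y)$ is that of the generalized random energy model \cite{GREM}.

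We begin the proofs by fixing notation. Let $\langle X(t)^2\rangle=2V(t)$, and put
\begin{equation}
v(t)=\mu([1/t,\infty)),\qquad w(t)=t^{2\beta},\qquad \kappa(t)=w(t)/v(t),\qquad u(t)=\tfrac12\ln v(t).
\end{equation}
Then $tv'/w\to1$. For $\beta>0$ we have $\kappa\to2\beta$ and $u=\beta\ln t+O(1)$. For $\beta=0$ we have $\kappa=1/v$ and $v/\ln t\to1$. The positive constants $c,C$ may depend on $s$, or on the fixed parameters in the proof of (III), but not on $\beta$. They depend on $\mu$ only in the proof of (I). All estimates hold for times beyond some $t_*$, which may depend on $\mu$ and on any fixed parameter. Since $V(t)=\int(1-e^{-\omega t})\mu(d\omega)$, the assumption on $\mu$ gives
\begin{equation}\label{basic}
\int\min\{\omega t,(\omega t)^{-1}\}\,\mu(d\omega)\le Cw(t),\qquad |V(t)-v(t)|+tV'(t)\le Cw(t).
\end{equation}

We use five standard Gaussian inequalities \cite{Gauss,Pitt}. A {\it shift} is specified by a Gaussian variable $g$ that is linear in $\phi$. It moves each linear observable $Y$ to $Y+\langle gY\rangle$, and its norm is $\|g\|=\langle g^2\rangle^{1/2}$.

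(G1) If every shift changes a functional by at most $\sigma\|g\|$, then each tail of the functional, at distance $r$ from its mean, has probability at most $e^{-r^2/2\sigma^2}$.

(G2) If $\Prob(G)\ge1/2$ and every shift carrying a point of $G$ into $A$ has norm at least $R$, then $\Prob(A)\le e^{-R^2/2}$.

(G3) A shift changes $\Phi^{-1}(\Prob(A))$ by at most $\|g\|$.

(G4) Increasing events of a Gaussian vector with nonnegative covariances are positively correlated. This applies to $X$, because $\langle X(k)X(l)\rangle=V(k)+V(l)-V(|k-l|)\ge0$.

(G5) The mean maximum of a centered Gaussian vector does not decrease when the variances of all its increments increase.

For example, let $X^{<}$ be the part of $X$ carried by the modes $\omega<1/t'$. Its increments have variance at most $Cw(t')|k-l|/t'$. Comparison with a random walk by (G5) gives
\begin{equation}\label{slow}
\Big\langle\max_{k\le t}|X^<(k)|\Big\rangle\le C\sqrt{w(t')\,t/t'} .
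\end{equation}

The first step is to separate the offset from the fluctuations. Define
\begin{equation}
B(t)=-\phi_0([1/t,\infty)),\qquad U(t)=B(t)/\sqrt{v(t)},\qquad Z_t(k)=X(k)-B(t)\quad(1\le k\le t).
\end{equation}
The process $B$ is a Brownian motion in the clock $v$. Hence $U$ is a stationary OU process in the clock $u$, with generator $\mathcal L=\partial_x^2-x\partial_x$. A mode contributes $\phi_k$ to $Z_t(k)$ if $\omega\ge1/t$, and $\phi_k-\phi_0$ otherwise. Therefore
\begin{equation}\label{var}
v(t)\le\langle Z_t(k)^2\rangle\le v(t)+Cw(t).
\end{equation}

For $t\le t'$, let $K(t,t')$ be the average of $|\langle Z_t(k)Z_{t'}(l)\rangle|$ over $k\le t$ and $l\le t'$. There are three ranges of modes.
\begin{itemize}
\item For $\omega\ge1/t$ the contribution to the covariance is $e^{-\omega|k-l|}$. Its average over $l$ is at most $C(1+1/\omega)/t'$.
\item For $1/t'\le\omega<1/t$ it is $e^{-\omega|k-l|}-e^{-\omega l}$, of modulus at most $2\omega te^{-\omega l}$. The average of this bound is at most $Ct/t'$.
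\item For $\omega<1/t'$ it is $1-e^{-\omega k}-e^{-\omega l}+e^{-\omega|k-l|}$, of modulus at most $2\omega t$.
\end{itemize}
Integrating against $\mu$ and using $\beta\le1/4$, we find
\begin{equation}\label{K}
K(t,t')\le C\,\frac t{t'}\,w(t')\ln\frac{et'}t\le C\sqrt{w(t)w(t')}\,(t/t')^{1/2}.
\end{equation}

Let $\ell_t(g)$ be the average of $|\langle gZ_t(k)\rangle|$ over $k\le t$. We can write $\ell_t(g)=\langle g\zeta_t\rangle$, where $\zeta_t$ is an average of the $Z_t(k)$ with suitable signs. Then $|\langle\zeta_t\zeta_{t'}\rangle|\le K(t,t')$. By Eq.~(\ref{K}) and Schur's test, the covariance of $\zeta_t/\sqrt{w(t)}$ is a bounded operator on $L^2(dt/t)$. It follows that
\begin{equation}\label{bessel}
\ell_t(g)^2\le Cw(t)\|g\|^2,\qquad \int_{t_*}^\infty\frac{\ell_t(g)^2}{w(t)}\frac{dt}t\le C\|g\|^2 .
\end{equation}

These estimates imply self-averaging. Let $F_t(x)$ be the fraction of $k\le t$ with $Z_t(k)<x\sqrt{v(t)}$, and put $p=(1-s)/2=\Phi(-a)$. The fraction of negative $X(k)$ is $F_t(-U(t))$, so $\Sav(t)\ge s$ means $F_t(-U(t))\le p$. Define
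\begin{equation}
\Delta(t)=\int_{-a-1}^{-a+1}|F_t(x)-\Phi(x)|\,dx .
\end{equation}
By Eq.~(\ref{var}), $|\langle F_t(x)\rangle-\Phi(x)|\le C\kappa$. The covariance of indicator functions of two jointly Gaussian variables is at most the modulus of their correlation coefficient. The variance of $F_t(x)$ is thus at most $K(t,t)/v\le C\kappa$, and $\langle\Delta\rangle\le C\sqrt\kappa$. A shift changes $\Delta(t)$ by at most $\ell_t(g)/\sqrt{v}\le C\sqrt\kappa\,\|g\|$.

Let $c_0$ be the minimum of $\Phi'$ on $[-a-1,-a+1]$. For all sufficiently small $\delta$, (G1) now gives
\begin{equation}\label{tail}
\Prob\{\Delta(t)>c_0\delta^2/16\}\le e^{-c\delta^4/\kappa(t)}\qquad\hbox{if }\kappa(t)\le\delta^5 .
\end{equation}
Call $t$ {\it regular} if $\Delta(t)\le c_0\delta^2/8$. At a regular time,
\begin{equation}\label{reg}
F_t(-a-\delta)\le p-c_0\delta/4,\qquad F_t(-a+\delta)\ge p+c_0\delta/4 .
\end{equation}
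Otherwise, by monotonicity, $|F_t-\Phi|$ would exceed $c_0\delta/4$ on an interval of length $\delta/2$.

Let $A[t_1,t_2]$ be the event that $\Sav\ge s$ on $[t_1,t_2]$, and $O_\alpha[t_1,t_2]$ the event that $U\ge\alpha$ there. Suppose that $\kappa\le\bar\kappa\le\delta^5$ on this interval and that $t_1\ge C/\delta$. Cover the interval by a geometric grid of ratio $1+c_0\delta/16$. Between consecutive grid points, the fraction of negative $X(k)$ changes by at most $c_0\delta/4$. The clock $u$ advances there by at most $\bar\kappa$, so $U$ moves by more than $\delta$ with probability at most $Ce^{-c\delta^2/\bar\kappa}$. Apply Eqs.~(\ref{tail}) and (\ref{reg}) at the grid points. This gives
\begin{equation}\label{sand}
O_{a+\delta}[t_1,t_2]\subset A[t_1,t_2]\subset O_{a-2\delta}[t_1,t_2]
\end{equation}
outside an event of probability at most
\begin{equation}\label{eps}
\varepsilon=C\delta^{-1}\,[1+\ln(t_2/t_1)]\,e^{-c\delta^4/\bar\kappa}.
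\end{equation}

We next collect what is needed about the OU process. With absorption at $\alpha$, the operator $-\mathcal L$ on $(\alpha,\infty)$ is self-adjoint for the weight $d\Phi$ and has discrete simple spectrum. Its lowest eigenvalue $\nu_\alpha$ is smooth and increasing in $\alpha$, with eigenfunction $e^{x^2/4}D_{\nu_\alpha}(x)$, so that $\nu_a=\nu$ \cite{Breiman}. Let $q_\alpha(x,T)$ be the probability of staying above $\alpha$ for a $u$-time $T$, starting from $x$. Uniformly for $|\alpha-a|\le1$, the spectral expansion gives
\begin{equation}\label{spec}
ce^{-\nu_\alpha T}\le\int q_\alpha\,d\Phi\le e^{-\nu_\alpha T},\qquad
\big\|e^{\nu_\alpha T}q_\alpha(\cdot,T)-\Psi_\alpha\big\|_{L^2(d\Phi)}\le e^{-c_1T}.
\end{equation}
Here $c_1>0$ bounds the spectral gap from below, and $\Psi_\alpha$ is the projection of $1$ on the ground state, extended by zero below $\alpha$. The asymptotic form $e^{x^2/4}D_\nu(x)\simeq x^\nu$ is locally uniform in complex $\nu$. With Cauchy's estimate for the $\nu$-derivative, it gives
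\begin{equation}\label{poly}
|\Psi_a(x)|\le C(1+|x|)^C,\qquad|\Psi_\alpha(x)-\Psi_a(x)|\le C|\alpha-a|(1+|x|)^C .
\end{equation}

We also need a version with soft absorption. If $\mathcal T$ is the $u$-time spent at or below $a-\delta$ during an interval of length $T$, then
\begin{equation}\label{soft}
\langle e^{-\mathcal T/\delta^3}\rangle\le e^{-(\nu-C\delta)T}.
\end{equation}
By the Feynman--Kac formula, the left side is at most $e^{-\lambda T}$, where $\lambda\le\nu$ is the lowest eigenvalue of $-\mathcal L+\delta^{-3}{\bf 1}_{x\le a-\delta}$. The normalized ground state $\psi$ has weight at most $\nu\delta^3$ below $a-\delta$. Let $\chi$ rise linearly from $0$ at $a-2\delta$ to $1$ at $a-\delta$, and be constant on either side. Then
\[
\int[(\chi\psi)']^2d\Phi=\int\psi'(\chi^2\psi)'d\Phi+\int\chi'^2\psi^2d\Phi\le\lambda\int\chi^2\psi^2d\Phi+\nu\delta .
\]
Using $\chi\psi$ as a trial function gives $\nu_{a-2\delta}\le\lambda+C\delta$, which proves Eq.~(\ref{soft}).

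We can now prove (II). Take $\bar\kappa=3\beta=\delta^5$, and cut $[t_*,\infty)$ into blocks of $u$-length $T=c_2/\delta$. On each block $\ln(t_2/t_1)\le C\delta^{-6}$, so $\varepsilon\le C\delta^{-7}e^{-c/\delta}$. Choose the constant $c_2$ small. Then, for small $\beta$, Eqs.~(\ref{sand}) and (\ref{spec}) show that the constraint holds throughout a block with probability at least $ce^{-\nu_{a+\delta}T}$. These events are increasing in $X$, and the constraint up to $t_*$ has probability at least $2^{-t_*}$. By (G4),
\begin{equation}\label{lower}
-\ln P(N,s)\le(\nu+C\delta)\,u(N)+O(1)\qquad(N\to\infty).
\end{equation}

The opposite bound needs more care, because irregular times occur at a positive rate in $\ln t$. Consider
\begin{equation}
\mathcal W=\Big\{\int_{t_*}^N\big[\Delta(t)-c_0\delta^2/16\big]_+^2\,\frac{dt}t\Big\}^{1/2}.
\end{equation}
Since $\Delta\le2$, Eq.~(\ref{tail}) gives $\langle\mathcal W^2\rangle\le4e^{-c/\delta}\ln N\le\beta^2\ln N$. By the second inequality in Eq.~(\ref{bessel}), a shift changes $\mathcal W$ by at most $C\sqrt\beta\,\|g\|$. Hence (G1) gives $\mathcal W\le C\beta\sqrt{\ln N}$, except with probability $N^{-\beta\nu}$.

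When this bound holds, the irregular times have $dt/t$-measure at most $C\beta^2\delta^{-4}\ln N$. Their $u$-measure is then at most $C\delta^6\beta\ln N$. On $A[1,N]$, Eq.~(\ref{reg}) forces $U>a-\delta$ at every regular time, so $\mathcal T\le C\delta^6\beta\ln N$. Markov's inequality and Eq.~(\ref{soft}) give
\begin{equation}
P(N,s)\le N^{-\beta\nu}+N^{C\delta^3\beta}\,e^{-(\nu-C\delta)[u(N)-u(t_*)]}.
\end{equation}
Together with Eq.~(\ref{lower}) and $u(N)=\beta\ln N+O(1)$, this proves (II).

For (I), let $\beta=0$ and write $v=v(N)$. We first show that
\begin{equation}\label{rough}
P(N,s)=v^{-\nu/2+o(1)} .
\end{equation}
Fix a small $\delta$ and use the same blocks. Now $\bar\kappa=1/v(t_1)$ and $\ln(t_2/t_1)\le Ce^{2T}v(t_1)$, so $\varepsilon\to0$ for late blocks. Thus Eq.~(\ref{lower}) holds again. For the upper bound, apply Eq.~(\ref{sand}) to $[t_1,N]$ with $v(t_1)=v^\delta$. Here $\varepsilon$ is smaller than any power of $v$, and $P(N,s)\le v^{-(1-\delta)\nu_{a-2\delta}/2}+\varepsilon$. Letting $\delta\to0$ gives Eq.~(\ref{rough}).

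To obtain the amplitude, we compare $N$ with any $N'$ such that $v\le v(N')\le2v$. Fix a small $\rho>0$ and a large $m$, and define $t_1$, $t_2$ and $\delta$ by
\begin{equation}
v_2\equiv v(t_2)=v^\rho,\qquad t_1=t_2v^{-m},\qquad\delta=2v_2^{-1/5}.
\end{equation}
The interval $[t_1,t_2]$ has $u$-length $O(v_2^{-1}\ln v)$. Outside an event whose probability is smaller than any power of $v$, the process $U$ varies by at most $\delta$ on it, and Eq.~(\ref{sand}) holds on $[t_1,N']$. Outside that event, therefore,
\begin{equation}\label{sand2}
O_{a+2\delta}[t_2,N']\subset A[t_1,N']\subset O_{a-2\delta}[t_2,N'] .
\end{equation}

The early constraint must now be decoupled from the slow modes. Let $A^*$ be the event $A[1,t_1]$ with $X$ replaced by its part carried by $\omega\ge1/t_2$. We have $A[1,t_1]=\{Q\ge0\}$, where $Q$ is the minimum over $n\le t_1$ of the $(\lfloor pn\rfloor+1)$th smallest of $X(1),\dots,X(n)$. The function $Q$ is 1-Lipschitz in the maximum norm, and adding a constant to all $X(k)$ adds that constant to $Q$.

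The sequence $e^{-\omega|k|}$ has Fourier transform at least $\tanh(\omega/2)$. For any real $f_1,\dots,f_n$, put $f_0=-\sum_{k\ge1}f_k$. Then
\[
\Big\langle\Big[\sum_{k\ge1}f_kX(k)\Big]^2\Big\rangle
=\int\sum_{k,l\ge0}f_kf_l\,e^{-\omega|k-l|}\mu(d\omega)
\ge f_0^2\int\tanh(\omega/2)\,\mu(d\omega).
\]
Consequently $(X(k))_{k\ge1}$ is, in law, a Gaussian sequence plus an independent Gaussian constant of fixed positive variance. So $Q$ has a density that is bounded uniformly in $t_1$. By Eq.~(\ref{slow}), removing the slow modes changes $Q$ by at most $Cv^{-m/2}$ in the mean. The events $A^*$ and $A[1,t_1]$ can differ only if $|Q|\le v^{-m/4}$ or this change exceeds $v^{-m/4}$. They thus differ with probability $O(v^{-m/4})$. For large $m$, Eq.~(\ref{rough}) then gives $\Prob(A^*)\le v_2^{-\nu/2+o(1)}$.

The increments of $B$ after $t_2$ involve only the modes $\omega<1/t_2$. They are independent of $A^*$ and of $U_2=U(t_2)$. By Eq.~(\ref{sand2}), $P(N',s)$ lies, up to $O(v^{-m/4})$, between the two numbers
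\[
\big\langle{\bf 1}_{A^*}\,q_{a\pm2\delta}(U_2,T')\big\rangle,\qquad T'=\tfrac12\ln[v(N')/v_2].
\]
Insert Eqs.~(\ref{spec}) and (\ref{poly}). Replacing $\nu_{a\pm2\delta}$ by $\nu$ costs a factor $1+O(\delta\ln v)$. The region $|U_2|>\ln v$ contributes less than any power of $v$. We obtain
\begin{equation}\label{ratio}
v(N')^{\nu/2}P(N',s)=v_2^{\nu/2}\big\langle{\bf 1}_{A^*}\Psi_a(U_2)\big\rangle
+O\big(v^{-\rho/5+o(1)}+v^{[\rho\nu-c_1(1-\rho)]/2}+v^{\nu/2-m/4}\big).
\end{equation}
For small $\rho$ and large $m$ the error is $O(v^{-c})$. The main term does not depend on $N'$. Hence $v^{\nu/2}P$ changes by $O(v^{-c})$ while $v$ doubles. Summing over successive doublings gives
\begin{equation}
v(t)^{\nu/2}P(t,s)=C(s)+O\big(v(t)^{-c}\big).
\end{equation}
A vanishing $C(s)$ would contradict Eq.~(\ref{rough}). This proves (I), together with a rate of convergence.

We turn to (III), where $p=e^{-y/\beta}$ and the constraint probes rare low values of $X$. From now on, $o(1)$ refers to $\beta\to0$ and is uniform in $t\ge t_*$. Put $L(t)=\sqrt2\,t^\beta/\beta$, so that $v=[1+o(1)]\beta L^2/4$. Fix $0<\eta<b$, where $b=b(y)$. We claim that, at any given $t\ge t_*$, each of the following holds with probability $1-o(1)$:

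(a) at most $pt/10$ of the times $k\le t$ have $X(k)<-(b+\eta)L(t)$;

(b) more than $pt$ of the times $t/2<k\le t$ have $X(k)<-(b-\eta)L(t)$.

For (a), both $B(t)$ and the maximum of the modes $\omega<1/t$ are $o(L)$ in the mean, the latter by Eq.~(\ref{slow}). It remains to treat $\phi_k([1/t,\infty))$. Put $r_0=\max\{y-1/2,0\}$ and, for $0\le r\le r_0$,
\begin{equation}
\Lambda_r(k)=-\frac1{L}\int_{1\le\omega t<e^{r/\beta}}(\omega t)^\beta\,\phi_k(d\omega).
\end{equation}
This field has variance $[1+o(1)]\beta r/2$. Its increments have variance at most $C\beta^2e^{r/\beta}|k-l|/t$.

Divide $[1,t]$ into at most $2e^{r/\beta}$ intervals of length at most $te^{-r/\beta}$. Choose one integer in each interval. The maximum of $\Lambda_r$ over these points has mean at most $r+o(1)$, by the Gaussian union bound. By (G5) and (G1), the oscillation on one interval has mean $O(\beta)$ and Gaussian tails on the scale $\beta$. The largest oscillation therefore has mean $O(\sqrt\beta)$. The overall maximum fluctuates by $O(\sqrt\beta)$, again by (G1). Thus
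\begin{equation}\label{env}
\Big\langle\big[\max_{k\le t}\Lambda_r(k)-r\big]_+\Big\rangle=o(1)\qquad\hbox{uniformly in }r\le r_0 .
\end{equation}

Now write
\begin{equation}
-\phi_k([1/t,\infty))/L=\int_0^{r_0}e^{-r}\Lambda_r(k)\,dr+\Gamma(k).
\end{equation}
By Eq.~(\ref{env}), with probability $1-o(1)$ the integral is at most $1-(1+r_0)e^{-r_0}+\eta/3$ for all $k$. The remainder $\Gamma$ carries the mode $\omega$ with weight $\min\{1,(\omega t)^\beta e^{-r_0}\}$. Its variance is therefore $[1+o(1)]\frac\beta2(r_0+\frac12)e^{-2r_0}$. With $b_1=e^{-r_0}\sqrt{y(r_0+1/2)}$, the Gaussian tail bound gives $\Prob\{\Gamma(k)>b_1+\eta/3\}=o(p)$. Markov's inequality bounds the number of such $k$. Since $1-(1+r_0)e^{-r_0}+b_1=b$, claim (a) follows.

For (b) we embed a tree in the time axis. Let $\gamma(r)=\sqrt{2y}\,e^{-r}$ if $y\le1/2$, and $\gamma(r)=\min\{1,e^{r_0-r}\}$ otherwise. In both cases $\gamma\le1$ is nonincreasing, and
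\[
\int_0^\infty\gamma^2\,dr=y,\qquad\int_0^\infty\gamma e^{-r}\,dr=b .
\]
We can therefore fix a small $\tau$ and a large integer $m$ such that the numbers $\gamma_i=\gamma(i\tau)$ satisfy
\begin{equation}\label{riem}
\sum_{i=1}^m\gamma_i^2\tau<y,\qquad\sum_{i=1}^m\gamma_ie^{-i\tau}\sqrt{\tau(1-e^{-2\tau})/2}>b-\eta/2 .
\end{equation}
Put $\lambda_i=\lfloor te^{-i\tau/\beta}\rfloor$ and $M_i=\lfloor e^{\gamma_i^2\tau/\beta}/8\rfloor$. Consider the times $k_0+\sum_{i=1}^m j_i\lambda_i$ with digits $0\le j_i<M_i$, where $t/2<k_0\le3t/4$. All of them lie in $(t/2,t]$. Two of them that first differ in the $i$th digit are at least $\lambda_i/2$ apart.

Let $V_i=V(\lambda_i/2)=[1+o(1)]e^{-2i\tau}t^{2\beta}/2\beta$ and $V_{m+1}=0$. Take a tree with branching numbers $M_i$. Give its edges at level $i$ independent Gaussian weights of variance $V_i-V_{i+1}$, and give each leaf the sum along its path. The increments of this field have no larger variance than those of $-X$ at the corresponding times. Choosing the largest weight at each level, and using (G5), we get
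\[
\langle\max(-X)\rangle\ge[1-o(1)]\sum_{i=1}^m\sqrt{2(V_i-V_{i+1})\ln M_i}\ge[b-\eta/2-o(1)]\,L .
\]
The maximum fluctuates by $O(\sqrt\beta)L$. So, for each $k_0$, one of these times has $X<-(b-\eta)L$ with probability $1-o(1)$.

Now choose $k_0$ uniformly and independently of $X$. For a history that violates (b), the chance of hitting such a time is at most $5p\prod_iM_i$. This is $o(1)$ by the first inequality in Eq.~(\ref{riem}). Histories that violate (b) must therefore have probability $o(1)$.

Claim (a) yields the upper bound on $\theta_l$. Take $\omega_*$ so small that the density of $\mu$ is at least $(1-\beta)\omega^{-1-2\beta}$ below it, and use the shift
\begin{equation}
g=-\sqrt2\,(b+2\eta)\int_{1/N}^{\omega_*}\omega^\beta\phi_0(d\omega).
\end{equation}
As $N\to\infty$, $\|g\|^2/(2\ln N)\to(b+2\eta)^2$. The shift raises every $X(k)$. For $t_*\le k\le N$ and small $\beta$, it does so by
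\[
\sqrt2\,(b+2\eta)\int_{1/N}^{\omega_*}\omega^\beta(1-e^{-\omega k})\,\mu(d\omega)\ge(b+2\eta)[1-o(1)]L(k)\ge(b+\eta)L(ek).
\]

Fix an integer $j_*\ge\ln t_*$. Let $E$ be the event that $X(k)\ge0$ for $k\le e^{j_*}$ and that (a) holds at $t=e^j$ for $j_*<j\le\lceil\ln N\rceil$. By (G4), $\Prob(E)\ge2^{-e^{j_*}}(eN)^{-o(1)}$. On $E$, the shifted history has at most $pe^j/10$ negative values in each range $e^{j-1}<k\le\min\{e^j,N\}$. Summing over $j$, it has at most $pn$ negative values up to any $n\le N$, so it lies in $A[1,N]$. Then (G3) gives
\begin{equation}\label{up3}
\theta_l\le[b+2\eta+o(1)]^2 .
\end{equation}

Claim (b) yields the lower bound. Put $J=\lfloor\ln N\rfloor$. Let $G$ be the event that (b) holds at $t=e^j$ for at least $(1-\eta)J$ values of $j$ in $[j_*,J]$. By Markov's inequality, $\Prob(G)\ge1/2$ for small $\beta$ and large $N$.

Suppose that a shift $g$ carries a point of $G$ into $A[1,N]$. For each of these $j$, it must raise $X$ by at least $(b-\eta)L(e^j)$ at some time $k_j\in(e^j/2,e^j]$. Regard these times as fixed and set $Y=\sum_je^{-\beta j}X(k_j)$. Then
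\[
\langle gY\rangle\ge\sqrt2\,(1-\eta)(b-\eta)J/\beta .
\]
For $j\ge i+2$, Eq.~(\ref{basic}) gives
\[
\langle X(k_i)X(k_j)\rangle\le V(k_i)+k_iV'(k_j/2)\le[1+o(1)]\,e^{2\beta i}/2\beta .
\]
For $|i-j|\le1$ the covariance is at most $Ce^{2\beta i}/\beta$. Summing the geometric series gives $\langle Y^2\rangle\le[1+o(1)]J/\beta^2$. The Cauchy--Schwarz inequality now bounds $\|g\|$ from below, and (G2) gives
\begin{equation}\label{low3}
\theta_l\ge[1-o(1)](1-\eta)^2(b-\eta)^2 .
\end{equation}
Letting $\beta\to0$ and then $\eta\to0$ in Eqs.~(\ref{up3}) and (\ref{low3}) proves (III).

The proof also explains the singularity at $y=1/2$. The quantity $\gamma(r)^2$ is the rate at which the relevant low values become rarer on the time scale $te^{-r/\beta}$. The number of available intervals limits this rate to $1$. For $y>1/2$ the limit is reached on all scales $r<r_0$. Those scales are then frozen at their extreme values.

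These results show that correlations between successive sign changes cannot be neglected. The independent-interval model \cite{BBDG} has $\theta_l(0)=\theta/2$, which would tend to $1/2$ as $\beta\to0$. By Eq.~(\ref{II}), the true value is asymptotic to $\beta$ and tends to zero.

The scope of the results should also be stated. They concern infinite Gaussian interfaces in the steady state. The marginal problem with a flat initial condition, raised in Ref.~\cite{TND}, is a different one. Equations~(\ref{II}) and (\ref{III}) are asymptotic, and our error bounds do not determine $\theta_l(s)$ at the step values $\beta=1/4$ and $1/8$. We add one heuristic remark on those cases. The form $P\propto v^{-\nu/2}$ with a sharp cutoff $\omega\le\omega_0$ suggests a local exponent $\beta\nu(s)/[1-(\omega_0t)^{-2\beta}]$. This decreases slowly toward its limit, which is the direction of the drift reported in Ref.~\cite{source} for ED kinetics.

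In summary, the family of exponents measured by Constantin {\it et al.} can be calculated when the interface is marginally or weakly rough. In two dimensions it survives as a family of powers of $\ln t$, given exactly by Eqs.~(\ref{nu}) and (\ref{I}) and independent of the transport mechanism. For small $\beta$, the same function $\nu(s)$ gives the power-law exponents at fixed $s$. Equation~(\ref{III}) describes their rise to the ordinary persistence exponent.

\end{document}
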